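\documentclass[onecolumn,12pt]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\EPer}{\underline{\mathrm{Per}}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\tH}{\tilde{\mathbf{H}}}
\newcommand{\tQ}{\tilde{\mathbf{Q}}}

\begin{document}

\title{A Short Proof of the Permanent Bound on the Capacity of Jointly-Correlated MIMO Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the theorem of Gao, Jiang, Li, Gershman and McKay which bounds the ergodic capacity of a jointly-correlated MIMO channel in terms of a matrix permanent. We prove it by expanding one determinant along its rows and averaging. The terms which survive are, one for one, the terms in the definition of the permanent. The proof needs no minors, no Cauchy-Binet formula, no second-moment formula for determinants, no identities for permanents, and no induction. Combined with Hadamard's inequality, the same expansion gives the bound for all input covariance matrices, including for asymmetric fading, where eigenmode transmission can be suboptimal. We also give a short real-variable proof that the bound is concave in the allocated powers, a fact which Gurvits established using stable polynomials.
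\end{abstract}

\section{Introduction}

The transmitter of a multiple-input multiple-output (MIMO) link often knows the statistics of the channel but not its realization. The ergodic capacity is then the maximum of an expected log-determinant over the input covariance matrix \cite{Telatar}. This expectation is rarely available in a convenient form, and a common remedy is to bound it by the logarithm of the expected determinant. For Kronecker-correlated channels, see for example \cite{Shin}.

Jointly-correlated models \cite{Veeravalli,Tulino,Weichselberger} allow an arbitrary average power for each pair of transmit and receive eigenmodes. For a model of this kind, with line-of-sight components and a general fading law, Gao \emph{et al.} \cite[Theorem 2]{Gao} showed that the expected determinant is a permanent, and so obtained a closed-form capacity bound. Their proof has four stages. The determinant is written as a sum of principal minors. Each minor is expanded by the Cauchy-Binet formula. The second moment of each square subdeterminant is evaluated as a double sum over permutations, which gives the formula of Godsil and Gutman \cite{Godsil}. Finally, three lemmas on permanents collect the pieces into a single permanent. The recent extension to fluid antenna systems in \cite{Zhang} goes through the same stages.

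Two other results lead to the same identity. Basnayaka \emph{et al.} \cite[Corollary 1]{Basnayaka} express the expected Gram determinant of a rectangular random matrix as a permanent. Applying their argument to the channel matrix augmented by an identity block avoids the principal minors. It still requires the Cauchy-Binet formula, the double sum over permutations, and a regrouping of square permanents. Marcus \emph{et al.} \cite[Theorem 4.1]{MSS} express the expected characteristic polynomial of a sum of independent rank-one matrices through differential operators. Their proof is an induction based on the rank-one update formula and Jacobi's formula, and the operators must then be evaluated to reach a permanent.

Two further questions surround the bound. First, it is derived in \cite{Gao} for inputs aligned with the transmit eigenvectors. Such inputs are optimal for independent and symmetrically distributed fading coefficients \cite{Veeravalli,Tulino}, and their optimality for the general model is stated without proof in \cite[Theorem 1]{Gao}. Second, the power allocation method of \cite{Gao} requires the bound to be concave. This rested on a conjecture, which Gurvits \cite{Gurvits} proved by studying the complex zeros of an associated polynomial.

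In this paper, we replace the four stages by one. We write the matrix inside the determinant as a sum of independent matrices of rank at most one, expand by linearity in each row, and average immediately. The expansion itself is classical. It is the opening step in a textbook proof of the Cauchy-Binet formula, and it underlies mixed discriminants \cite{Bapat}. That the resulting expectation depends only on the means of the summands is also known \cite{MSS}. Our observation is that averaging at this early point produces the definition of the required permanent, so that nothing has to be cancelled or reassembled afterwards. We then turn to the two further questions. We show that the bound holds for every input covariance matrix, although \cite[Theorem 1]{Gao} can fail for asymmetric fading, and we prove concavity by an elementary induction.

\subsection{Notation}

Bold upper-case and lower-case letters stand for matrices and vectors, and $a_{i,j}$ is the entry of $\mathbf A$ in row $i$ and column $j$. We write $\mathbf I_N$ for the identity matrix of order $N$, $\mathbf e_j$ for its $j$-th column, and $\mathbf 1$ for a vector of ones. Transposition, conjugate transposition and the entrywise product are $(\cdot)^T$, $(\cdot)^H$ and $\odot$. Logarithms are natural, and $(x)^+=\max\{x,0\}$.

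We put $[N]=\{1,\ldots,N\}$, and let $\mathcal S_N^M$ be the set of sequences $\alpha=(\alpha_1,\ldots,\alpha_M)$ of distinct elements of $[N]$. Given $M\times M$ matrices $\mathbf B_1,\ldots,\mathbf B_M$, we denote by $\langle\mathbf B_1,\ldots,\mathbf B_M\rangle$ the matrix whose $i$-th row is the $i$-th row of $\mathbf B_i$.

\section{Channel Model and Ergodic Capacity}

\subsection{Channel Model}

As in \cite{Gao}, the channel from $N_t$ transmit antennas to $N_r$ receive antennas is
\begin{equation}\label{eq:model}
\mathbf H=\mathbf U_r\tH\mathbf U_t^H,\qquad \tH=\mathbf D+\mathbf M\odot\mathbf H_{iid}.
\end{equation}
Only $\mathbf H_{iid}$ is random. Its entries are independent and identically distributed with mean zero and variance one, and their law is otherwise arbitrary. The matrices $\mathbf U_r$ and $\mathbf U_t$ are unitary, $\mathbf M$ is entrywise nonnegative, and no row or column of $\mathbf D$ contains two nonzero entries. The coupling matrix $\bO$ has entries $\omega_{i,j}=\E\{|\tilde h_{i,j}|^2\}$, which are normalized to have sum $N_tN_r$.

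Two different entries in one row or one column of $\tH$ are independent, and at least one of them has mean zero. Hence the $j$-th column $\mathbf h_j$ and the $i$-th row $\mathbf g_i^H$ of $\tH$ satisfy
\begin{align}
\E\{\mathbf h_j\mathbf h_j^H\}&=\diag(\omega_{1,j},\ldots,\omega_{N_r,j}),\label{eq:col}\\
\E\{\mathbf g_i\mathbf g_i^H\}&=\diag(\omega_{i,1},\ldots,\omega_{i,N_t}).\label{eq:row}
\end{align}

\subsection{Ergodic Capacity and Eigenmode Transmission}

Let $\gamma>0$ be the transmit signal-to-noise ratio divided by $N_t$. When the receiver knows $\mathbf H$ and the transmitter knows its law, the ergodic capacity in white Gaussian noise is \cite{Telatar,Gao}
\begin{equation}\label{eq:C}
C=\max_{\tQ\succeq\mathbf 0,\ \mathrm{tr}(\tQ)=N_t}\E\bigl\{\log\det(\mathbf I_{N_r}+\gamma\tH\tQ\tH^H)\bigr\},
\end{equation}
where $\tQ$ is the normalized input covariance matrix in the basis $\mathbf U_t$. Statistical eigenmode transmission (SET) takes $\tQ=\diag(\bl)$ with $\bl$ in the simplex $\Delta=\{\bl\geq\mathbf 0:\mathbf 1^T\bl=N_t\}$. Its best rate is
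\begin{equation}\label{eq:SET}
C_{\rm SET}=\max_{\bl\in\Delta}\E\bigl\{\log\det(\mathbf I_{N_r}+\gamma\tH\,\diag(\bl)\tH^H)\bigr\}.
\end{equation}

The quantity bounded in \cite[Theorem 2]{Gao} is (\ref{eq:SET}), which is identified with (\ref{eq:C}) in \cite[Theorem 1]{Gao}. Appendix \ref{app:example} gives a channel of the form (\ref{eq:model}) with $C_{\rm SET}<C$. We therefore keep the two quantities apart and bound both.

\section{Capacity Upper Bound using a Single Row Expansion}\label{sec:bound}

We first recall the permanents which appear in the bound. We then prove the bound for eigenmode transmission, and finally extend it to all inputs.

\subsection{Matrix Permanents}

\begin{definition}\label{def:per}
Let $\mathbf A$ be an $M\times N$ matrix. If $M\leq N$, its permanent is
\begin{equation}\label{eq:per}
\Per(\mathbf A)=\sum_{\alpha\in\mathcal S_N^M}\prod_{i=1}^M a_{i,\alpha_i},
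\end{equation}
and otherwise $\Per(\mathbf A)=\Per(\mathbf A^T)$. Its extended permanent \cite{Gao} is $\EPer(\mathbf A)=\Per([\mathbf I_M\ \mathbf A])$.
\end{definition}

The proofs in this section use nothing about permanents beyond this definition. The next lemma helps to interpret the bound, and will be used in Section \ref{sec:power}. A \emph{matching} is a set of matrix positions, possibly empty, no two of which share a row or a column.

\begin{lemma}\label{lem:matching}
For every matrix $\mathbf A$,
\begin{equation}\label{eq:matching}
\EPer(\mathbf A)=\sum_{\text{matchings }\mathcal M}\ \prod_{(i,j)\in\mathcal M}a_{i,j}=\EPer(\mathbf A^T).
\end{equation}
\end{lemma}

Appendix \ref{app:matching} contains the verification.

\subsection{Capacity Upper Bound}

The following is the main theorem of Gao \emph{et al.}, together with the identity on which it rests.\footnote{In the arXiv text of \cite[Theorem 2]{Gao} the logarithm is printed twice. Equation (18) and the proof in that paper show that the statement given here is the intended one.}

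\begin{theorem}\label{thm:main}
For the channel (\ref{eq:model}) and every $\bl\geq\mathbf 0$,
\begin{equation}\label{eq:identity}
\E\bigl\{\det(\mathbf I_{N_r}+\gamma\tH\,\diag(\bl)\tH^H)\bigr\}=\EPer(\gamma\bO\,\diag(\bl)).
\end{equation}
Consequently,
\begin{equation}\label{eq:bound}
C_{\rm SET}\leq C_u=\max_{\bl\in\Delta}\tilde C_u(\bl),\qquad\text{where}\quad \tilde C_u(\bl)=\log\EPer(\gamma\bO\,\diag(\bl)).
\end{equation}
\end{theorem}

\begin{IEEEproof}
Put $M=N_r$, $N=N_r+N_t$ and $\mathbf A=[\mathbf I_M\ \ \gamma\bO\,\diag(\bl)]$. The matrix inside the determinant is $\mathbf Y_1+\cdots+\mathbf Y_N$, where $\mathbf Y_j=\mathbf e_j\mathbf e_j^T$ for $j\in[M]$ and $\mathbf Y_{M+j}=\gamma\lambda_j\mathbf h_j\mathbf h_j^H$ for $j\in[N_t]$. These summands are independent and have rank at most one. By (\ref{eq:col}), $\E\{\mathbf Y_j\}=\diag(a_{1,j},\ldots,a_{M,j})$ for all $j\in[N]$.

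By linearity in each row, the determinant is the sum of $\det\langle\mathbf Y_{\alpha_1},\ldots,\mathbf Y_{\alpha_M}\rangle$ over all $\alpha\in[N]^M$. If $\alpha$ repeats an index, then two rows come from one matrix of rank at most one, and the term is zero. Otherwise the rows are independent. Each monomial of a determinant takes one entry from each row, so the term is integrable and the expectation passes to the entries. Thus
\begin{equation}\label{eq:expand}
\E\Bigl\{\det\Bigl(\sum_{j=1}^N\mathbf Y_j\Bigr)\Bigr\}=\sum_{\alpha\in\mathcal S_N^M}\det\bigl\langle\E\{\mathbf Y_{\alpha_1}\},\ldots,\E\{\mathbf Y_{\alpha_M}\}\bigr\rangle .
\end{equation}
The matrix on the right is $\diag(a_{1,\alpha_1},\ldots,a_{M,\alpha_M})$, so the sum is (\ref{eq:per}). This proves (\ref{eq:identity}), and Jensen's inequality gives (\ref{eq:bound}).
\end{IEEEproof}

The proof treats all antenna configurations alike, and the line-of-sight components need no separate argument. It uses only the independence of the columns and (\ref{eq:col}), so the entries within a column may even be dependent.

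As an example, take a Kronecker channel, for which $\bO=\bl_r\bl_t^T$. Any $k$ rows and $k$ columns carry $k!$ matchings of size $k$, all of the same weight. By Lemma \ref{lem:matching}, the bound takes the known form \cite{Shin,Gao}
\begin{equation}
\tilde C_u(\bl)=\log\sum_{k=0}^{\min(N_r,N_t)}\gamma^k\,k!\,E_k(\bl_r)\,E_k(\bl\odot\bl_t),
\end{equation}
where $E_k$ is the elementary symmetric polynomial of degree $k$.

\subsection{Arbitrary Input Covariance Matrices}

The derivation of (\ref{eq:expand}) applies to any independent integrable matrices of rank at most one. We now apply it on the transmit side. We also use Hadamard's inequality, which states that the determinant of a positive semidefinite matrix is at most the product of its diagonal entries \cite[Section 7.8]{Horn}.

\begin{theorem}\label{thm:all}
Let $\tQ\succeq\mathbf 0$, and let $\bl$ be the vector of its diagonal entries. Then
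\begin{equation}\label{eq:all}
\E\bigl\{\det(\mathbf I_{N_r}+\gamma\tH\tQ\tH^H)\bigr\}\leq\EPer(\gamma\bO\,\diag(\bl)).
\end{equation}
Consequently, $C\leq C_u$.
\end{theorem}

\begin{IEEEproof}
The determinant equals $\det(\mathbf I_{N_t}+\gamma\tH^H\tH\tQ)$. Apply (\ref{eq:expand}) with $M=N_t$, $\mathbf Y_j=\mathbf e_j\mathbf e_j^T$ for $j\in[M]$, and $\mathbf Y_{M+i}=\gamma\mathbf g_i\mathbf g_i^H\tQ$ for $i\in[N_r]$. Fix $\alpha$ and let $T=\{j:\alpha_j>M\}$. For $j\notin T$, row $j$ of the matrix on the right of (\ref{eq:expand}) is $\mathbf e_j^T$ if $\alpha_j=j$, and is zero otherwise. For $j\in T$, it is $\gamma\omega_{\alpha_j-M,j}$ times row $j$ of $\tQ$, by (\ref{eq:row}). The term indexed by $\alpha$ is therefore the principal minor of $\tQ$ on $T$ (equal to one if $T$ is empty), multiplied by a nonnegative number which does not depend on $\tQ$.

By Hadamard's inequality, no term decreases when $\tQ$ is replaced by $\diag(\bl)$. Hence (\ref{eq:all}) follows from (\ref{eq:identity}). If $\mathrm{tr}(\tQ)=N_t$ then $\bl\in\Delta$, so Jensen's inequality gives $C\leq C_u$.
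\end{IEEEproof}

Thus eigenmode transmission always maximizes the expected determinant, even when it does not maximize the mutual information.

\section{Power Allocation with the Capacity Bound}\label{sec:power}

The proof of the capacity bound is now complete. In this section we give an elementary treatment of the maximization in (\ref{eq:bound}).

\subsection{Concavity of the Bound}

Gurvits remarked in \cite{Gurvits} that the concavity might also have a direct proof. We obtain one by combining two classical ideas. The first is the recursion of Heilmann and Lieb for ratios of matching polynomials \cite{Heilmann}. The second is the concavity of parallel sums \cite{Anderson}, which is used in the same way in inductive proofs of the Marcus-Lopes inequality for elementary symmetric polynomials \cite{MarcusLopes,Sra}. We need it in the following form, proved in Appendix \ref{app:parallel}.

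\begin{lemma}\label{lem:parallel}
Let $u_1,\ldots,u_n$ be positive concave functions on a convex set, and let $c_1,\ldots,c_n$ be nonnegative constants, not all zero. Then $(\sum_k c_k/u_k)^{-1}$ is concave.
\end{lemma}

The second assertion of the next theorem is \cite[Conjecture 1]{Gao}, first proved in \cite{Gurvits}.

\begin{theorem}\label{thm:concave}
Let $\mathbf A$ be an $M\times N$ matrix with nonnegative entries. Then $\log\EPer(\mathbf A\,\diag(\bl))$ is concave on $\{\bl\geq\mathbf 0\}$. Moreover, $\log\Per(\mathbf A\,\diag(\bl))$ is concave on the part of this set where the permanent is positive.
\end{theorem}

\begin{IEEEproof}
Suppose first that all $\lambda_j>0$. For $R\subseteq[M]$ and $S\subseteq[N]$, let $Z(R,S)\geq1$ be the sum of $\prod_{(i,j)\in\mathcal M}a_{i,j}\lambda_j$ over the matchings $\mathcal M\subseteq R\times S$. For $i\in R$, write $R'=R\setminus\{i\}$ and $r_i(R,S)=Z(R,S)/Z(R',S)$. Sorting matchings by their position in row $i$, or in a column $j\in S$, gives
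\begin{align}
Z(R,S)&=Z(R',S)+\sum_{j\in S}a_{i,j}\lambda_j\,Z(R',S\setminus\{j\}),\label{eq:rec1}\\
Z(R',S)&=Z(R',S\setminus\{j\})+\lambda_j\sum_{k\in R'}a_{k,j}\,Z(R'\setminus\{k\},S\setminus\{j\}).\label{eq:rec2}
\end{align}
Dividing (\ref{eq:rec1}) by $Z(R',S)$ and using (\ref{eq:rec2}) in each term, we obtain
\begin{equation}\label{eq:ratio}
r_i(R,S)=1+\sum_{j\in S}a_{i,j}\left(\frac1{\lambda_j}+\sum_{k\in R'}\frac{a_{k,j}}{r_k(R',S\setminus\{j\})}\right)^{-1}.
\end{equation}
This is affine in $\bl$ when $|R|=1$. By Lemma \ref{lem:parallel} and induction on $|R|$, every $r_i(R,S)$ is concave, and hence so is its logarithm. By Lemma \ref{lem:matching},
\begin{equation}
\log\EPer(\mathbf A\,\diag(\bl))=\log Z([M],[N])=\sum_{i=1}^M\log r_i([i],[N]).
\end{equation}
This proves the first assertion for positive $\bl$, and continuity extends it to $\bl\geq\mathbf 0$.

The ordinary permanent is the part of (\ref{eq:matching}) which comes from matchings of the largest possible size $m=\min(M,N)$. Hence $\Per(\mathbf A\,\diag(\bl))$ is the limit of $P_t(\bl)=t^{-m}\EPer(t\mathbf A\,\diag(\bl))$ as $t\to\infty$. For $\bl,\bl'\geq\mathbf 0$ and $0<\theta<1$, the first assertion gives
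\begin{equation}
P_t(\theta\bl+(1-\theta)\bl')\geq P_t(\bl)^\theta P_t(\bl')^{1-\theta}.
\end{equation}
Letting $t\to\infty$ proves the second assertion.
\end{IEEEproof}

\subsection{Optimality Conditions}

The water-filling conditions of \cite[Theorem 3]{Gao} now follow as in that paper. By Lemma \ref{lem:matching}, for each $j$ we have $\EPer(\gamma\bO\,\diag(\bl))=p_j+\lambda_jq_j$, where $p_j\geq1$ and $q_j\geq\gamma\sum_i\omega_{i,j}$ depend only on the other powers. Therefore
\begin{equation}
\frac{\partial\tilde C_u(\bl)}{\partial\lambda_j}=\frac{1}{\lambda_j+p_j/q_j},
\end{equation}
with the convention $p_j/0=\infty$. A differentiable concave function attains its maximum over $\Delta$ at $\bl$ if and only if every coordinate with $\lambda_j>0$ has the largest partial derivative. Here the largest partial derivative is positive, since $\bO\neq\mathbf 0$, and we denote it by $1/\nu$. It follows that $\bl\in\Delta$ attains $C_u$ if and only if, for some $\nu>0$,
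\begin{equation}
\lambda_j=\left(\nu-\frac{p_j}{q_j}\right)^+,\qquad j\in[N_t].
\end{equation}

\section{Conclusions}

We have shown that the permanent bound of Gao \emph{et al.} follows from one row expansion of a determinant and Jensen's inequality. Repeated indices contribute nothing because the summands have rank at most one, and distinct indices give the terms of the permanent because the summands are independent and have diagonal means. The same expansion extends the bound to all input covariance matrices without any symmetry of the fading law. The concavity of the bound follows separately from a recursion built out of sums and parallel sums.

\appendices

\section{A Channel for which Eigenmode Transmission is Suboptimal}\label{app:example}

Take $N_r=1$, $N_t=2$, $\gamma=1$, $\mathbf D=\mathbf 0$, $\mathbf M=[1\ 1]$, and identity matrices for $\mathbf U_r$ and $\mathbf U_t$. Let the two entries $h_1,h_2$ independently equal $2$ with probability $1/5$ and $-1/2$ with probability $4/5$. They have mean zero and variance one. The objective in (\ref{eq:SET}) is concave and symmetric in $(\lambda_1,\lambda_2)$, so it is maximized at $\bl=\mathbf 1$.

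For $|t|\leq1$, the matrix $\tQ$ with unit diagonal and off-diagonal entries $t$ is feasible in (\ref{eq:C}). It achieves the rate
\begin{equation}
\varphi(t)=\frac1{25}\log(9+8t)+\frac8{25}\log\Bigl(\frac{21}4-2t\Bigr)+\frac{16}{25}\log\Bigl(\frac{3+t}2\Bigr).
\end{equation}
We have $\varphi(0)=C_{\rm SET}$ and
\begin{equation}
\varphi'(0)=\frac1{25}\Bigl(\frac89-\frac{64}{21}+\frac{16}3\Bigr)=\frac8{63}>0.
\end{equation}
Hence $C>C_{\rm SET}$.

\section{Proof of Lemma \ref{lem:matching}}\label{app:matching}

Let $\mathbf A$ have $M$ rows. A term of $\Per([\mathbf I_M\ \mathbf A])$ vanishes if some row $i$ selects a column of $\mathbf I_M$ other than the $i$-th. In each remaining term, the positions selected in $\mathbf A$ form a matching, and all other rows contribute the factor one. Every matching arises exactly once in this way, which gives the first equality. Transposition maps matchings bijectively to matchings, which gives the second.

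\section{Proof of Lemma \ref{lem:parallel}}\label{app:parallel}

After discarding the indices with $c_k=0$ and replacing $u_k$ by $u_k/c_k$, we may assume that all $c_k=1$. For real $t_k$ with $\sum_kt_k=1$, the Cauchy-Schwarz inequality gives $1\leq(\sum_kt_k^2u_k)(\sum_k1/u_k)$, with equality when $t_k$ is proportional to $1/u_k$. Thus, at every point,
\begin{equation}
\Bigl(\sum_k\frac1{u_k}\Bigr)^{-1}=\min_{\sum_kt_k=1}\ \sum_kt_k^2u_k .
\end{equation}
The right-hand side is a pointwise minimum of concave functions, and is therefore concave.

\end{document}
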